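\documentclass[12pt, reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\Arm}{Arm}
\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\coinv}{coinv}
\DeclareMathOperator{\twinv}{twinv}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Fill}{F}
\DeclareMathOperator{\NAF}{NAF}
\newcommand{\adg}{\widehat{\dg}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\QQ}{\mathbb{Q}}
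\newcommand{\south}[1]{#1^{\downarrow}}

\title[A short proof of the shape changing identities]{A short proof of the shape changing identities for permuted-basement Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The permuted-basement Macdonald polynomial $E_\alpha^\sigma(\bx;q,t)$ is a weighted sum over the non-attacking fillings of shape $\alpha$ and basement $\sigma$. Dantas e Moura and Mandelshtam determined the effect of exchanging two adjacent columns, using a probabilistic bijection when the heights agree and two bijections on signed fillings when they differ. We deduce both of their identities from one commutation relation, working directly from the definition. The main step is to replace the entries of a filling by indeterminates. All possible relative orders of the entries are then handled by one application of the Leibniz rule for divided differences.
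\end{abstract}

\maketitle

\section{Introduction}

The \emph{nonsymmetric Macdonald polynomials} of \cite{Che95,Mac96,Opd95} were expressed by Haglund, Haiman, and Loehr \cite{HHL08} as sums over non-attacking fillings with a fixed bottom row, called the basement. Allowing an arbitrary permutation $\sigma$ in the basement gives the \emph{permuted-basement Macdonald polynomials} $E_\alpha^\sigma(\bx;q,t)$ of \cite{Fer11,Ale19}. Here $\bx=x_1,\dots,x_n$, the shape $\alpha$ is a weak composition with $n$ parts, and $\sigma\in S_n$. We put $[k]=\{1,\dots,k\}$, and we write $s_i\alpha$ and $\sigma s_i$ for the sequences obtained from $\alpha$ and $\sigma$ by exchanging the terms in positions $i$ and $i+1$.

The purpose of this note is to give a single elementary proof of the two main theorems of Dantas e Moura and Mandelshtam \cite{DM26}. The statistics in the statements are recalled in Section~\ref{sec:prelim}.

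\begin{theorem}[{\cite[Theorem~1.1]{DM26}}]\label{thm:equal}
If $i\in[n-1]$ and $\alpha_i=\alpha_{i+1}$, then for every $\sigma\in S_n$,
\[
E_\alpha^\sigma(\bx;q,t)=E_\alpha^{\sigma s_i}(\bx;q,t).
\]
\end{theorem}

\begin{theorem}[{\cite{DM26}}]\label{thm:three}
If $i\in[n-1]$ and $\alpha_i>\alpha_{i+1}$, then for every $\sigma\in S_n$,
\begin{equation}\label{eq:three}
E_\alpha^\sigma(\bx;q,t)=E_{s_i\alpha}^{\sigma s_i}(\bx;q,t)+c_{i,\alpha,\sigma}(q,t)\,E_{s_i\alpha}^{\sigma}(\bx;q,t).
\end{equation}
The coefficient is
\[
c_{i,\alpha,\sigma}(q,t)=t^{\twinv(s_i\alpha,\sigma)-\twinv(\alpha,\sigma)}\,\frac{1-t}{1-y}\times
\begin{cases}1&\sigma_i>\sigma_{i+1},\\ y&\sigma_i<\sigma_{i+1},\end{cases}
\]
where $y=q^{\leg(u)+1}t^{\arm(u)}$ for the box $u=(i+1,\alpha_{i+1}+1)$ of $\dg(s_i\alpha)$, and
\[
\twinv(\alpha,\sigma)=|\{k<l:\alpha_k\ge\alpha_l,\ \sigma_k<\sigma_l\}|.
\]
\end{theorem}

We write the sum over the entries of columns $i$ and $i+1$ as a product of transfer operators, one for each row. A two-term operator $R_y$ can be moved through this product from top to bottom, and it exchanges the two columns as it goes. On reaching the basement it produces the two terms of \eqref{eq:three}. For columns of equal height it is a symmetrizer, which gives Theorem~\ref{thm:equal}. No outside result is used.

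\begin{remark}
Alexandersson \cite[Theorem~22 and Proposition~17]{Ale19} obtained both identities for $\sigma_i=\sigma_{i+1}+1$, and the case $q=0$ of \eqref{eq:three} is \cite[Proposition~5.5]{AS19}. In \cite{DM26}, Theorem~\ref{thm:equal} rests on the probabilistic bijection of \cite{DM25}. Theorem~\ref{thm:three} rests on a sign-reversing involution, which passes to signed fillings, and on two bijections of Kim, Lee, and Oh \cite{KLO22}. These constructions are verified by separating cases according to the relative order of the entries. Lemma~\ref{lem:local} takes the place of all of them. Our proof is not bijective.
\end{remark}

\begin{remark}
One can also construct $E_\alpha^\sigma$ by applying Demazure--Lusztig operators to eigenfunctions of the Cherednik operators. In that setting, Cherednik's intertwiners give a recursion of the form \eqref{eq:three}, namely the step-by-step recursion of Guo and Ram \cite[Proposition~4.1]{GR21}; see also \cite[Section~2.3]{DM25} for an operator derivation of Theorem~\ref{thm:equal} from Alexandersson's case. This route requires the theory of those eigenfunctions. To reach the sums over fillings, it also requires the theorem that the two constructions agree \cite{HHL08,Ale19,GR21}. We need neither.
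\end{remark}

\begin{remark}
The closest predecessor of our argument is the column exchange rule of \cite{KLO22}, which also works row by row inside two adjacent columns, as do \cite{LN12,DM25}. Moving an operator through a product of transfer matrices is Baxter's method \cite{Bax82}. Borodin and Wheeler \cite{BW19} applied it to these polynomials to obtain exchange relations in the variables $\bx$. The rational functions in the proof of Lemma~\ref{lem:local} are built from the same kind of factors as trigonometric weight functions \cite{RTV14}, and \eqref{eq:three} resembles the Bott--Samelson recursion of \cite{RW19}. What we add is the local identity \eqref{eq:kernel} for the weights of non-attacking fillings, with a proof that has no cases.
\end{remark}

Section~\ref{sec:prelim} defines $E_\alpha^\sigma$ and factors the weight of a filling over pairs of boxes. Section~\ref{sec:exchange} proves the commutation relation, and Section~\ref{sec:shape} applies it to prove Theorems~\ref{thm:equal} and~\ref{thm:three}.

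\section{Preliminaries}\label{sec:prelim}

\subsection{Non-attacking fillings}

Our conventions are those of \cite{DM26}. Write $(j,r)$ for the box in column $j$ and row $r$. The \emph{diagram} $\dg(\alpha)$ consists of the boxes $(j,r)$ with $j\in[n]$ and $1\le r\le\alpha_j$. The \emph{augmented diagram} $\adg(\alpha)$ also contains the \emph{basement} boxes $(j,0)$. For $u=(j,r)\in\dg(\alpha)$, put $\south{u}=(j,r-1)$, $\leg(u)=\alpha_j-r$, and $\arm(u)=|\Arm(u)|$, where
\begin{equation}\label{eq:arm}
\Arm(u)=\{(k,r-1):k<j,\ r-1\le\alpha_k<\alpha_j\}\cup\{(k,r):k>j,\ r\le\alpha_k\le\alpha_j\}.
\end{equation}
Such a box $u$ \emph{attacks} $v\in\adg(\alpha)$, written $u\to v$, if $v=(k,r)$ with $k>j$ or $v=(k,r-1)$ with $k<j$. We do not count pairs of basement boxes as attacking, since their entries will be distinct in any case.

Let $\Fill(\alpha,\sigma)$ be the set of \emph{fillings} $T\colon\adg(\alpha)\to[n]$ with $T(j,0)=\sigma_j$ for all $j$. Let $\NAF(\alpha,\sigma)$ be the subset of \emph{non-attacking} fillings, those with $T(u)\ne T(v)$ whenever $u\to v$. Let $\chi_{a,b}$ be $1$ if $a>b$ and $0$ otherwise. A \emph{triple} is a sequence $(u,v,\south{u})$ with $v\in\Arm(u)$. With $\Des(T)=\{u\in\dg(\alpha):T(u)>T(\south{u})\}$, set
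\begin{align}
\maj(T)&=\sum_{u\in\Des(T)}(\leg(u)+1),\notag\\
\coinv(T)&=\sum_{\text{triples }(u,v,\south{u})}\bigl(1-\chi_{T(u),T(v)}-\chi_{T(v),T(\south{u})}+\chi_{T(u),T(\south{u})}\bigr).\label{eq:coinv}
\end{align}
Finally, attach to each $u\in\dg(\alpha)$ the parameter $z_\alpha(u)=q^{\leg(u)+1}t^{\arm(u)+1}$.

\begin{definition}[{\cite[Definition~4.4.2]{Fer11}}]
The \emph{permuted-basement Macdonald polynomial} is
\[
E_\alpha^\sigma(\bx;q,t)=\sum_{T\in\NAF(\alpha,\sigma)}\wt(T),
\qquad
\wt(T)=\bx^Tq^{\maj(T)}t^{\coinv(T)}\prod_{\substack{u\in\dg(\alpha)\\T(u)\ne T(\south{u})}}\frac{1-t}{1-z_\alpha(u)},
\]
where $\bx^T=\prod_{u\in\dg(\alpha)}x_{T(u)}$.
\end{definition}

\subsection{A product formula for the weight}

For $a,b\in[n]$ and a parameter $z$, let
\[
\omega_z(a,b)=\begin{cases}1&a<b,\\ (1-z)/(1-t)&a=b,\\ z/t&a>b.\end{cases}
\]
In particular $\omega_1(a,a)=0$. For any map $T\colon\adg(\alpha)\to[n]$, define
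\begin{equation}\label{eq:W}
W(T)=\bx^T\prod_{u\in\dg(\alpha)}\omega_{z_\alpha(u)}\bigl(T(u),T(\south{u})\bigr)\prod_{u\to v}\omega_1\bigl(T(u),T(v)\bigr).
\end{equation}
The next lemma restates the usual conversion between triples and attacking pairs \cite[Section~3]{HHL08}. Its normalizing factors are
\[
C_\alpha=\prod_{u\in\dg(\alpha)}\frac{t^{\arm(u)}(1-t)}{1-z_\alpha(u)},
\qquad
p(\alpha,\sigma)=|\{k<l:\alpha_k<\alpha_l,\ \sigma_k>\sigma_l\}|.
\]

\begin{lemma}\label{lem:product}
We have $E_\alpha^\sigma=t^{-p(\alpha,\sigma)}\,C_\alpha\sum_{T\in\Fill(\alpha,\sigma)}W(T)$.
\end{lemma}

\begin{proof}
The weight $W(T)$ vanishes unless $T$ is non-attacking. For non-attacking $T$, the product $t^{-p(\alpha,\sigma)}C_\alpha W(T)$ is the expression for $\wt(T)$ with $\coinv(T)$ replaced by
\begin{equation}\label{eq:exponent}
\sum_{u\in\dg(\alpha)}\arm(u)-\Bigl(p(\alpha,\sigma)+\sum_{u\to v}\chi_{T(u),T(v)}\Bigr)+\sum_{u\in\Des(T)}\arm(u).
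\end{equation}
The first and last sums match the first and last terms of \eqref{eq:coinv}. For the middle terms, fix two columns $k<l$.

If $\alpha_k\ge\alpha_l$, their triples are $((k,r),(l,r),(k,r-1))$ for $1\le r\le\alpha_l$. The pairs $(u,v)$ and $(v,\south{u})$ in these triples list each attacking pair between the two columns once. If $\alpha_k<\alpha_l$, their triples are $((l,r+1),(k,r),(l,r))$ for $0\le r\le\alpha_k$. These again list each attacking pair once, and they also list the basement pair $((k,0),(l,0))$. The basement pairs contribute $p(\alpha,\sigma)$ in total, so \eqref{eq:exponent} equals \eqref{eq:coinv}.
\end{proof}

\section{An exchange operator for pairs of entries}\label{sec:exchange}

Let $P=\{(a,b)\in[n]^2:a\ne b\}$. The operators of this section act on functions $F\colon P\to\QQ(q,t)[\bx]$. We call $F$ \emph{symmetric} if $F(a,b)=F(b,a)$ on $P$.

\begin{definition}
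For $y\in\QQ(q,t)$ with $y\ne t^{-1}$, the \emph{exchange operator} $R_y$ is given by
\begin{equation}\label{eq:R}
(R_yF)(a,b)=F(a,b)+\kappa\,\frac{F(b,a)-F(a,b)}{\omega_1(a,b)},
\qquad \kappa=\frac{1-y}{1-ty}.
\end{equation}
When a function has further arguments, a superscript shows the pair on which $R_y$ acts.
\end{definition}

The operator $R_y$ fixes the constant function $1$ and commutes with multiplication by symmetric functions. Since $\omega_1(a,b)=t^{-\chi_{a,b}}$ on $P$, we can also write
\begin{equation}\label{eq:Rexplicit}
(R_yF)(a,b)=\frac{(1-y)\,t^{\chi_{a,b}}F(b,a)+(1-t)\,y^{\chi_{b,a}}F(a,b)}{1-ty}.
\end{equation}

Suppose that two adjacent columns contain the square $\begin{smallmatrix}c&d\\a&b\end{smallmatrix}$, and that the boxes holding $c$ and $d$ have parameters $z$ and $w$. The factors of \eqref{eq:W} that join the two rows of the square multiply to
\[
K_{z,w}(a,b;c,d)=\omega_z(c,a)\,\omega_w(d,b)\,\omega_1(d,a).
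\]

\begin{lemma}\label{lem:local}
Let $(a,b),(c,d)\in P$, let $e\in[n]$, and suppose that $z=yw$. Then
\begin{align}
\omega_y(e,a)&=R_y^{ab}\bigl(\omega_1(e,a)\,\omega_{ty}(e,b)\bigr),\label{eq:top}\\
R_y^{cd}K_{z,w}&=R_y^{ab}K_{w,z}.\label{eq:kernel}
\end{align}
\end{lemma}

\begin{proof}
The three cases in the definition of $\omega_z$ are captured by one formula:
\[
\omega_z(a,b)=\lim_{s\to\infty}\Omega_z(s^a,s^b),
\qquad\text{where}\qquad
\Omega_z(a,b)=\frac{b-za}{b-ta}.
\]
The only values of $\omega$ by which we divide are $\omega_1(a,b)$ and $\omega_1(c,d)$, and these are nonzero. It therefore suffices to prove both identities for indeterminates $a,b,c,d,e$, with $\Omega$ in place of $\omega$ everywhere. Then \eqref{eq:R} becomes
\[
R_y^{ab}=1+\kappa D^{ab},
\qquad
D^{ab}F=(b-ta)\,\frac{F(a,b)-F(b,a)}{a-b}.
\]
Note that $D^{ab}$ sends $\lambda a+\mu b+(\text{terms symmetric in }a,b)$ to $(b-ta)(\lambda-\mu)$. Hence
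\[
R_y^{ab}\bigl((a-e)(b-tye)\bigr)=(a-e)(b-tye)+(1-y)(b-ta)e=(a-ye)(b-te).
\]
Dividing by the symmetric function $(a-te)(b-te)$ gives \eqref{eq:top}.

For \eqref{eq:kernel}, multiply by $(a-tc)(a-td)(b-tc)(b-td)$, which is symmetric in each of the two pairs. This turns $K_{z,w}$ into $fN$ and $K_{w,z}$ into $gN$, where
\[
f=(a-zc)(b-wd),\qquad g=(a-wc)(b-zd),\qquad N=(a-d)(b-tc).
\]
By the Leibniz rule for divided differences,
\begin{align*}
R_y^{cd}(fN)&=(R_y^{cd}f)\,N+\kappa\,f|_{c\leftrightarrow d}\;D^{cd}N,\\
R_y^{ab}(gN)&=(R_y^{ab}g)\,N+\kappa\,g|_{a\leftrightarrow b}\;D^{ab}N.
\end{align*}
The right-hand sides agree term by term. Indeed,
\[
f|_{c\leftrightarrow d}=(a-zd)(b-wc)=g|_{a\leftrightarrow b},
\qquad
D^{cd}N=(d-tc)(b-ta)=D^{ab}N,
\]
and, because $z=yw$,
\begin{align*}
R_y^{cd}f-R_y^{ab}g&=f-g+\kappa\bigl((d-tc)(wa-zb)-(b-ta)(wc-zd)\bigr)\\
&=(ad-bc)\bigl(z-w+\kappa(w-tz)\bigr)=0.\qedhere
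\end{align*}
\end{proof}

\begin{definition}
For a symmetric function $h$ on $P$, the \emph{transfer operator} $M^h_{z,w}$ is given by
\[
(M^h_{z,w}F)(a,b)=\sum_{(c,d)\in P}h(c,d)\,\omega_1(c,d)\,K_{z,w}(a,b;c,d)\,F(c,d).
\]
\end{definition}

\begin{proposition}\label{prop:commute}
We have $M^h_{yw,w}\,R_y=R_y\,M^h_{w,yw}$.
\end{proposition}

\begin{proof}
Put $\langle G,F\rangle=\sum_{(c,d)\in P}h(c,d)\,\omega_1(c,d)\,G(c,d)F(c,d)$. By \eqref{eq:R},
\[
\langle G,R_yF\rangle=\langle G,F\rangle+\kappa\sum_{(c,d)\in P}h(c,d)\,G(c,d)\bigl(F(d,c)-F(c,d)\bigr).
\]
As $h$ is symmetric, this is unchanged when $F$ and $G$ are interchanged. So $R_y$ is self-adjoint, and \eqref{eq:kernel} gives
\[
M^h_{yw,w}R_yF=\langle K_{yw,w},R_yF\rangle=\langle R_y^{cd}K_{yw,w},F\rangle=\langle R_y^{ab}K_{w,yw},F\rangle=R_yM^h_{w,yw}F.\qedhere
\]
\end{proof}

\section{Shape changing identities}\label{sec:shape}

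Fix $\sigma$, $\alpha$, and $i$ with $\alpha_i\ge\alpha_{i+1}$. Put $m=\alpha_{i+1}$, $\beta=s_i\alpha$, and
\[
y=q^{\alpha_i-m}t^{A},
\qquad
A=1+|\{k<i:m\le\alpha_k<\alpha_i\}|+|\{k>i+1:m<\alpha_k\le\alpha_i\}|.
\]
If $\alpha_i=m$, then $y=t$. If $\alpha_i>m$, the next lemma shows that $y$ is the monomial in Theorem~\ref{thm:three}.

\subsection{Exchanging two columns}

\begin{lemma}\label{lem:arms}
For $r\in[m]$, we have $z_\alpha(i,r)=y\,z_\alpha(i+1,r)$. If $\alpha_i>m$, then exchanging columns $i$ and $i+1$ is a bijection $\dg(\alpha)\to\dg(\beta)$ that preserves all legs and all arms but one: the box $(i,m+1)$ has arm $A-1$, and its image has arm $A$. Consequently, in this case,
\[
z_\alpha(i,m+1)=y,\qquad z_\beta(i+1,m+1)=ty,\qquad C_\alpha=\frac{1-ty}{t(1-y)}\,C_\beta.
\]
\end{lemma}

\begin{proof}
Everything is read from \eqref{eq:arm}. Let $r\in[m]$. Each column that meets $\Arm(i+1,r)$ also meets $\Arm(i,r)$. The other columns meeting $\Arm(i,r)$ are column $i+1$ and those in the two sets defining $A$. So the arms differ by $A$, while the legs differ by $\alpha_i-m$.

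Now let $\alpha_i>m$. The exchange can only affect what columns $i$ and $i+1$ contribute to each other's arms. The taller one contributes nothing in either shape. The shorter one contributes to the box in row $r$ of the taller one when $r\le m$ in $\alpha$, and when $r\le m+1$ in $\beta$. Lastly, the columns meeting $\Arm(i,m+1)$ in $\alpha$ are exactly those in the two sets defining $A$.
\end{proof}

For $(a,b)\in P$, let $Z_\alpha(a,b)$ be the sum of $W(T)$ over all maps $T\colon\adg(\alpha)\to[n]$ with basement $(\sigma_1,\dots,\sigma_{i-1},a,b,\sigma_{i+2},\dots,\sigma_n)$. Define $Z_\beta$ in the same way.

\begin{proposition}\label{prop:exchange}
If $\alpha_i>m$, then $Z_\alpha=R_yZ_\beta$. If $\alpha_i=m$, then $Z_\alpha$ lies in the image of $R_t$.
\end{proposition}

\begin{proof}
Let $S=\{i,i+1\}\times\{0,\dots,m\}$, and fix the entries of all boxes outside $S$. For $0\le r\le m$, let $h_r$ be the product of the following factors of \eqref{eq:W}, viewed as a function of the two entries in row $r$ of $S$: their $x$-variables if $r\ge1$, and the factors $\omega_1$ joining them to columns other than $i$ and $i+1$. A box in such a column has the same attack relations with $(i,r)$ as with $(i+1,r)$, so $h_r$ is symmetric. The factors involving no box of $S$ are constant, and we absorb them into $h_0$.

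The factors within $S$ are $\omega_1(c,d)\,K_{yw_r,w_r}(a,b;c,d)$ for $r\in[m]$, by Lemma~\ref{lem:arms}. Here $w_r=z_\alpha(i+1,r)$, and $(a,b)$ and $(c,d)$ are rows $r-1$ and $r$ of $S$. What remains is the factor $\Phi$ joining row $m$ of $S$ to the box above it. If $\alpha_i=m$, then $\Phi=1$. Otherwise $\Phi(a,b)=\omega_y(e,a)$, where $e$ is the fixed entry of $(i,m+1)$. Summing over rows $1,\dots,m$ of $S$, we find that the fixed entries contribute
\[
h_0\,M^{h_1}_{yw_1,w_1}\cdots M^{h_m}_{yw_m,w_m}\Phi
\]
to $Z_\alpha$. The product of operators is empty if $m=0$.

Put $\Psi=1$ if $\alpha_i=m$, and $\Psi(a,b)=\omega_1(e,a)\,\omega_{ty}(e,b)$ otherwise. Then $\Phi=R_y\Psi$, by $R_y1=1$ or by \eqref{eq:top}. Applying Proposition~\ref{prop:commute} $m$ times rewrites the contribution as
\begin{equation}\label{eq:moved}
R_y\bigl(h_0\,M^{h_1}_{w_1,yw_1}\cdots M^{h_m}_{w_m,yw_m}\Psi\bigr).
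\end{equation}
If $\alpha_i=m$, then $y=t$, and summing over the entries outside $S$ proves the second claim.

If $\alpha_i>m$, move the fixed entries of column $i$ above row $m$ into column $i+1$. This is a bijection between the choices of entries outside $S$ for $\alpha$ and for $\beta$. It preserves attack relations with the other columns. By Lemma~\ref{lem:arms}, it therefore leaves every $h_r$ unchanged, while the two parameters in each row $r\in[m]$ of $S$ trade places. The entry $e$ now attacks $(i,m)$ and lies above $(i+1,m)$ in a box of parameter $ty$, so it is joined to $S$ by the factor $\Psi$. Thus the argument of $R_y$ in \eqref{eq:moved} is the contribution of the moved entries to $Z_\beta$. Summing over the entries outside $S$ proves the first claim.
\end{proof}

\subsection{Proofs of the identities}

From now on, $a=\sigma_i$ and $b=\sigma_{i+1}$.

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
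We may assume $a<b$. For any $F$, equation \eqref{eq:Rexplicit} gives
\[
(R_tF)(a,b)=\frac{tF(a,b)+F(b,a)}{1+t}=(R_tF)(b,a).
\]
So $Z_\alpha(a,b)=Z_\alpha(b,a)$ by Proposition~\ref{prop:exchange}. Since $\alpha_i=\alpha_{i+1}$, we also have $p(\alpha,\sigma)=p(\alpha,\sigma s_i)$, and the theorem follows from Lemma~\ref{lem:product}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Expand $Z_\alpha=R_yZ_\beta$ by \eqref{eq:Rexplicit}, and multiply by the expression for $C_\alpha$ in Lemma~\ref{lem:arms}:
\[
C_\alpha Z_\alpha(a,b)=t^{-\chi_{b,a}}\,C_\beta Z_\beta(b,a)+\frac{(1-t)\,y^{\chi_{b,a}}}{t(1-y)}\,C_\beta Z_\beta(a,b).
\]
By Lemma~\ref{lem:product}, this says that
\[
E_\alpha^\sigma=t^{p(\beta,\sigma s_i)-p(\alpha,\sigma)-\chi_{b,a}}\,E_\beta^{\sigma s_i}
+t^{p(\beta,\sigma)-p(\alpha,\sigma)-1}\,\frac{(1-t)\,y^{\chi_{b,a}}}{1-y}\,E_\beta^\sigma.
\]
Exchanging the two columns together with their basement entries changes $p$ only through the pair $(i,i+1)$, which adds $\chi_{b,a}$. So the first exponent is $0$. For the second, note that for every composition $\gamma$,
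\[
p(\gamma,\sigma)-\twinv(\gamma,\sigma)=|\{k<l:\gamma_k<\gamma_l\}|-|\{k<l:\sigma_k<\sigma_l\}|,
\]
as one sees by cancelling the pairs common to the two sets on the right. The right-hand side is larger by $1$ for $\gamma=\beta$ than for $\gamma=\alpha$. So the second exponent is $\twinv(\beta,\sigma)-\twinv(\alpha,\sigma)$, and \eqref{eq:three} follows.
\end{proof}

\begin{remark}
The variables $\bx$ enter the proof only through the functions $h_r$. Both theorems therefore remain true if $\bx^T$ is replaced by $\prod_{(j,r)\in\dg(\alpha)}x_{r,T(j,r)}$, with a separate set of variables for each row.
\end{remark}

\begin{example}
Take $\alpha=(2,1,0)$, $\sigma=[3,2,1]$, and $i=1$, and write $g_{kl}=(1-t)/(1-q^kt^l)$. Then $\beta=(1,2,0)$, $y=qt$, and $c_{i,\alpha,\sigma}=g_{11}$. The table lists the non-attacking fillings whose first row has entries $\{1,3\}$ and whose second row has the entry $2$, together with their $q,t$-weights.
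\[
\begin{array}{c|cc|c}
\NAF(\alpha,\sigma)&\multicolumn{2}{c|}{\NAF(\beta,\sigma s_1)}&\NAF(\beta,\sigma)\\ \hline
\begin{matrix}2&&\\3&1&\\3&2&1\end{matrix}&
\begin{matrix}&2&\\1&3&\\2&3&1\end{matrix}\quad&
\quad\begin{matrix}&2&\\3&1&\\2&3&1\end{matrix}&
\begin{matrix}&2&\\3&1&\\3&2&1\end{matrix}\\ \hline
g_{11}^2&g_{11}g_{12}&q^2t^2g_{11}g_{12}g_{22}&qt\,g_{12}g_{22}
\end{array}
\]
The corresponding part of \eqref{eq:three} reads
\[
g_{11}^2=g_{11}g_{12}+q^2t^2g_{11}g_{12}g_{22}+g_{11}\cdot qt\,g_{12}g_{22},
\]
which can be confirmed from $(1+qt)\,g_{22}=g_{11}$ and $(1+qt\,g_{11})\,g_{12}=g_{11}$.
\end{example}

\end{document}
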